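\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz,hyperref}
\newtheorem{theorem}{}[section]
\def\dd{\hbox{-}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\step}[2]{\par\medskip\noindent(#1) \emph{#2}\par\medskip}

\title{Claw-free graphs with no simplicial clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A non-empty clique is simplicial if, for each of its vertices, the neighbours outside the clique are pairwise adjacent. Chudnovsky, Scott, Seymour and Spirkl showed that a non-null claw-free graph has such a clique if it contains no jewel, line wheel, short prism or seven-antihole. We prove that, apart from finitely many graphs with at most twenty vertices, the minimal claw-free graphs with no simplicial clique are exactly the squares of cycles and the odd antiholes, of length at least seven. It follows from our description that line wheels and short prisms need not be excluded. We also show that a connected claw-free graph with a stable set of size four has a simplicial clique if and only if it contains no square of a cycle of length at least seven.
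\end{abstract}

\section{Introduction}

Graphs are finite and have no loops or parallel edges, and $G$ \emph{contains} $F$ if $F$ is isomorphic to an induced subgraph of $G$. We write $N(v)$ for the neighbourhood of $v$, and $N[v]=N(v)\cup\{v\}$. A graph is \emph{claw-free} if it does not contain $K_{1,3}$. A \emph{hole} is a chordless cycle with at least four vertices, a \emph{$k$-hole} is one with $k$ vertices, and an \emph{antihole} is the complement of a hole. The \emph{square} $C_n^2$ of the cycle of length $n$ has vertex set $\Z/n\Z$, two vertices being adjacent when they differ by one or two. A non-empty clique $K$ is \emph{simplicial} if $N(v)\setminus K$ is a clique for each $v\in K$.

Simplicial cliques were used by Chudnovsky and Seymour \cite{roots} to prove that the independence polynomial of a claw-free graph has only real roots. They also govern the solvability of quantum spin models. Extending \cite{ECF}, Chapman, Elman and Mann \cite{CEM} showed that a model can be solved by free fermions whenever its frustration graph is connected, is claw-free and has a simplicial clique (see \cite{FPV} for recent developments).

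In answer to a question from \cite{ECF}, Chudnovsky, Scott, Seymour and Spirkl \cite{CSSS} showed that a non-null claw-free graph with no even hole has a simplicial clique. They deduced this from the next theorem. A \emph{jewel} is a hole together with one more vertex that has exactly four neighbours in the hole, these being consecutive. The \emph{dome} of an edge $ab$ consists of those vertices of $N[a]\cap N[b]$ whose neighbours outside $N[a]\cap N[b]$ form a clique. Line wheels and short prisms are two infinite families of line graphs, whose definitions we shall not need.

\begin{theorem}\label{old}
{\rm\cite{CSSS}} Let $G$ be a non-null claw-free graph containing no jewel, line wheel, short prism or seven-antihole. Then $G$ has a simplicial clique, and each hole of $G$ has an edge whose dome is one.
\end{theorem}

This condition is far from necessary, since jewels, line wheels and short prisms all have simplicial cliques themselves. So we ask:

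\begin{theorem}\label{question}
{\bf Question:} Which induced subgraphs really prevent a claw-free graph from having a simplicial clique?
\end{theorem}

Two families of examples are noted in \cite{CSSS}, namely long odd antiholes and squares of long cycles. We show that there are only finitely many other minimal examples, and in several large classes we answer \ref{question} completely. The bowl and the small peculiar graph below have nine vertices each, and are defined in Section~\ref{stronger}.

\begin{theorem}\label{classes}
Let $G$ be a non-null connected claw-free graph.
\begin{enumerate}
\item If $G$ has a stable set of size four, then $G$ has a simplicial clique if and only if it contains no $C_n^2$ with $n\ge7$.
\item If $G$ contains no jewel, then $G$ has a simplicial clique if and only if it does not contain the seven-antihole.
\item If $G$ has no $4$-hole, then $G$ has a simplicial clique if and only if it contains neither the bowl nor $C_n^2$ with $n\ge 9$.
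\item If $G$ is perfect, then $G$ has a simplicial clique if and only if it does not contain the small peculiar graph.
\end{enumerate}
\end{theorem}

Our main result, \ref{main}, applies to all claw-free graphs, and is stated in the next section. We also extend the assertion about domes in \ref{old}: for holes of length at least six it holds in every connected claw-free graph that has a simplicial clique at all.

The bowl shows that ``four'' cannot be replaced by ``three'' in \ref{classes}.1. The proof of \ref{classes}.1 uses the structure theorem for claw-free graphs \cite{claws5}. The proof of \ref{main} does not, but it uses the description of claw-free perfect graphs in \cite{CS,MR}. The idea of looking for a simplicial clique along the edges of a hole comes from \cite{CSSS}.

A simplicial clique of an $n$-vertex claw-free graph, if there is one, can be found in time $O(n^4)$ \cite{cloning}, and \cite{CSSS} gives a simpler $O(n^5)$ algorithm for the graphs of \ref{old}. In \ref{alg} we obtain $O(n^3)$ for a class larger than that of \ref{old}.

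\section{A strengthening}\label{stronger}

Here we state the main result and derive its consequences. Two disjoint sets of vertices are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. A \emph{centre} of a hole is a vertex adjacent to all its vertices. We often use claw-freeness in the following form: if $uv$ is an edge, then $N(v)\setminus N[u]$ is a clique.

We need three claw-free graphs (see Figure~\ref{fig}).
\begin{itemize}
\item The \emph{bipyramid} is a $5$-hole with two non-adjacent centres.
\item The \emph{bowl} consists of a hole $h_1\dd\cdots\dd h_5\dd h_1$, a centre $z$, and an induced path $x_1\dd x_2\dd x_3$, where the neighbours of $x_i$ off this path are $h_i,h_{i+1}$. It is the icosahedron with a triangle deleted.
\item The \emph{small peculiar graph} has vertices $a_i,b_i,c_i$ ($i\in\Z/3\Z$). Its non-adjacent pairs are $a_ib_{i+1}$, $a_ic_i$, $b_ic_i$ and $c_ic_{i+1}$.
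\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\begin{scope}
\foreach \a in {90,162,234,306,18}{
 \draw (\a:1.5)--(\a+72:1.5);
 \draw (-0.4,0)--(\a:1.5)--(0.4,0);
 \fill (\a:1.5) circle (2.5pt);}
\fill (-0.4,0) circle (2.5pt) (0.4,0) circle (2.5pt);
\end{scope}
\begin{scope}[xshift=4.5cm]
\foreach \a in {30,90,...,330}{
 \draw (\a:1.5)--(\a+60:1.5); \fill (\a:1.5) circle (2.5pt);}
\foreach \a in {90,210,330}{
 \draw (\a:1.5)--(\a:0.6)--(\a+120:0.6);
 \draw (\a-60:1.5)--(\a:0.6)--(\a+60:1.5);
 \fill (\a:0.6) circle (2.5pt);}
\end{scope}
\begin{scope}[xshift=9cm,yshift=-0.3cm]
\foreach \a in {0,60,...,300}{
 \draw (\a+60:0.8)--(\a:0.8)--(\a+120:0.8); \fill (\a:0.8) circle (2.5pt);}
\foreach \a in {90,210,330}{
 \draw (\a-30:0.8)--(\a:1.8)--(\a+30:0.8);
 \draw (\a:1.8) to[bend left=20] (\a-90:0.8);
 \draw (\a:1.8) to[bend right=20] (\a+90:0.8);
 \fill (\a:1.8) circle (2.5pt);}
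\end{scope}
\end{tikzpicture}
\caption{The bipyramid, the bowl and the small peculiar graph.}\label{fig}
\end{figure}

A non-null claw-free graph is \emph{critical} if it has no simplicial clique but each of its non-null proper induced subgraphs has one. Critical graphs are connected. The following is essentially known (see \cite{roots,CEM}).

\begin{theorem}\label{hereditary}
If a connected claw-free graph $G$ has a simplicial clique, then so does each non-null induced subgraph $F$ of $G$. Thus a non-null connected claw-free graph has a simplicial clique if and only if it contains no critical graph.
\end{theorem}

\begin{proof}
Let $K$ be a simplicial clique of $G$. If $K$ meets $V(F)$, then $K\cap V(F)$ is simplicial in $F$. Otherwise add a vertex $p_0$ with neighbourhood $K$; this creates no claw. Take a shortest path $p_0\dd\cdots\dd p_t$ with $p_t\in V(F)$, so $t\ge2$. The set $N(p_{t-1})\cap V(F)$ is a clique, because it avoids $N[p_{t-2}]$. It is simplicial in $F$, because the remaining vertices of $F$ avoid $N[p_{t-1}]$. This proves \ref{hereditary}.
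\end{proof}

\begin{theorem}\label{examples}
The graphs $C_n^2$ with $n\ge7$ and the odd antiholes of length at least seven are critical. The bipyramid, the bowl and the small peculiar graph have no simplicial clique.
\end{theorem}

\begin{proof}
Suppose that $K$ is a simplicial clique of one of these graphs. If $v\in K$, then of any two non-adjacent neighbours of $v$, exactly one is in $K$. In particular, no centre of a $5$-hole is in $K$.

In $C_n^2$, this rule shows that if $v\in K$ then $K$ is $\{v,v+1,v+2\}$ or $\{v-2,v-1,v\}$. This fails for the middle vertex of $K$. In an odd antihole, with complementary cycle $v_1\dd\cdots\dd v_n\dd v_1$, we may assume that $v_1,v_2\notin K$. Now $v_i,v_{i+1}\notin K$ implies $K\subseteq\{v_{i-1},v_{i+2}\}$, and taking $i=1,4,5$ in turn gives $K=\emptyset$. These graphs are critical by \ref{hereditary}, since $\{-1,1\}$ is simplicial in $C_n^2\setminus\{0\}$, and deleting a vertex from an antihole leaves a union of two cliques.

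In the bipyramid neither centre is in $K$, and so no vertex is. In the bowl, $z,h_2,h_3$ are centres of $5$-holes. The neighbourhood of each of $h_1,x_2,h_4$ is a four-vertex path with both middle vertices in $\{z,h_2,h_3\}$, so $h_1,x_2,h_4\notin K$. Each remaining vertex has two non-adjacent neighbours among these three, and so $K=\emptyset$.

In the small peculiar graph, if $a_1\in K$ then the rule gives $K=\{a_1,b_1,a_2,c_3\}$ or $K=\{a_3,b_3,a_1,c_2\}$. The two cases are symmetric, and in the first $b_1$ has non-adjacent neighbours $b_2,c_2\notin K$. By symmetry $K$ contains no $a_i$ or $b_i$, and then it contains no $c_i$. This proves \ref{examples}.
\end{proof}

Our main result is the following.

\begin{theorem}\label{main}
Every critical graph is one of the following:
\begin{enumerate}
\item the square of a cycle of length at least seven;
\item an odd antihole of length at least seven;
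\item the bipyramid, the bowl or the small peculiar graph;
\item a graph with at most twenty vertices that contains the six-vertex jewel.
\end{enumerate}
\end{theorem}

The fourth outcome cannot be omitted, as we show at the end of Section~\ref{proof}. We have not listed the critical graphs that fall under it, and we do not claim that twenty is best possible. Our second result says where a simplicial clique can be found.

\begin{theorem}\label{domes}
Let $G$ be a connected claw-free graph with a simplicial clique, and let $H$ be a hole of $G$. If $H$ has length at least six, or $G$ contains no jewel, then the dome of some edge of $H$ is a simplicial clique.
\end{theorem}

\begin{proof}[Proof of \ref{classes}.2--\ref{classes}.4, assuming \ref{main}]
By \ref{hereditary} and \ref{examples}, it is enough to see which graphs in \ref{main} can lie in each class.

The graph $C_7^2$ is the seven-antihole. For $n\ge8$, the vertex $0$ of $C_n^2$ forms a jewel with the hole on $-1,1,2,4,6,\ldots,n-2$ if $n$ is even, and with the hole on $-1,1,2,4,5,7,\ldots,n-2$ if $n$ is odd. Antiholes of length at least nine, the bipyramid and the small peculiar graph each have a $4$-hole with a centre, which is a jewel. In the bowl, $h_2$ forms a jewel with $h_1\dd x_1\dd x_2\dd h_3\dd h_4\dd h_5\dd h_1$. This gives \ref{classes}.2.

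Every graph in \ref{main}, other than the bowl and $C_n^2$ with $n\geq 9$, has a $4$-hole; this gives \ref{classes}.3. Finally, the jewel just found in $C_n^2$ has holes of two consecutive lengths. So every graph in \ref{main} other than the small peculiar graph has an odd hole or an odd antihole, and \ref{classes}.4 follows.
\end{proof}

Applying \ref{classes}.2 and \ref{domes} to each component, we see that two of the hypotheses of \ref{old} can be dropped.

\begin{theorem}\label{jewelfree}
Let $G$ be a non-null claw-free graph containing no jewel and no seven-antihole. Then $G$ has a simplicial clique, and each hole of $G$ has an edge whose dome is one.
\end{theorem}

\section{Holes and domes}\label{holes}

This section contains the proof of \ref{domes}. Let $H=h_1\dd\cdots\dd h_k\dd h_1$ be a hole in a claw-free graph $G$, with indices read modulo $k$. The neighbours in $H$ of a vertex $v\notin V(H)$ induce a graph with no isolated vertex and no stable set of size three. Hence:

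\begin{theorem}\label{nbrs}
If $v\notin V(H)$ has a neighbour in $H$, then either $v$ is a centre and $k\le5$, or the neighbours of $v$ in $H$ induce a path with two, three or four vertices, or they induce two disjoint edges and $k\ge6$.
\end{theorem}

The following notation will be used for every hole that we call $H$.
\begin{itemize}
\item $X_i$ is the set of vertices whose neighbours in $H$ are exactly $h_i,h_{i+1}$. These vertices are \emph{hats}.
\item $T_i$ is the set of vertices $v$ with $N[v]\cap V(H)=\{h_{i-1},h_i,h_{i+1}\}$. Thus $h_i\in T_i$, and replacing $h_i$ by any member of $T_i$ gives a $k$-hole.
\item $K_i$ is the set of vertices of $N[h_i]\cap N[h_{i+1}]$ that are not adjacent to both $h_{i-1}$ and $h_{i+2}$.
\item A vertex is \emph{remote} if it has no neighbour in $H$.
\end{itemize}
Since $G$ is claw-free, every neighbour of a remote vertex is remote or a hat. Also $T_i\cup X_i$ is a clique, being a subset of $N(h_{i+1})\setminus N[h_{i+2}]$, and likewise so is $X_i\cup T_{i+1}$. If $k=5$ and $z$ is a centre, then $z$ has no neighbour $x\in X_i$, as $\{z,x,h_{i-1},h_{i+2}\}$ would be a claw. In this case $X_{i-1}\cup X_i\subseteq N(h_i)\setminus N[z]$ is a clique.

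\begin{theorem}\label{meet}
Suppose that $k\ge5$ or $H$ has no centre, and let $K$ be a simplicial clique of $G$. If $K$ meets $V(H)$, then for some $i$, $K$ equals both $K_i$ and the dome of $h_ih_{i+1}$. Otherwise every vertex of $K$ is remote or a hat.
\end{theorem}

\begin{proof}
If $K$ is disjoint from $V(H)$, then the neighbours in $H$ of a vertex of $K$ form a clique, and we apply \ref{nbrs}. Otherwise $K\cap V(H)=\{h_i,h_{i+1}\}$ for some $i$. Then $K$ is a subset of $M=N[h_i]\cap N[h_{i+1}]$, and therefore of the dome. Since $K$ is simplicial, each vertex of $M\setminus K$ is adjacent to $h_{i-1}$ and $h_{i+2}$, and so $K_i\subseteq K$. Finally, if $v\in M\setminus K_i$, then $k\geq 5$, and $v$ has non-adjacent neighbours $h_{i-1},h_{i+2}\notin M$. So the dome is a subset of $K_i$. This proves \ref{meet}.
\end{proof}

We call a $5$-hole \emph{awkward} if it has a centre $z$, and there are distinct $i,j$ such that $X_i,X_j\ne\emptyset$ and $z$ has a neighbour in $K_i\cap K_j$. Up to symmetry there are two kinds.
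\begin{itemize}
\item If $(i,j)=(1,2)$, take $x\in X_1$ and $y\in X_2$. They are adjacent, and the graph induced on $V(H)\cup\{z,x,y\}$ is known as a \emph{gear} \cite{gear}. In it, $h_2$ forms a jewel with the hole $h_1\dd x\dd y\dd h_3\dd h_4\dd h_5\dd h_1$.
\item If $(i,j)=(1,3)$, then each vertex of $K_1\cap K_3$ forms a jewel with $H$.
\end{itemize}
A $k$-hole of $G$ is \emph{regular} if $k\ge6$, or $k=5$ and $G$ has no awkward hole, or $k=4$ and no $4$-hole of $G$ has a centre. A regular hole remains regular in every induced subgraph that includes it, and if $G$ contains no jewel then all its holes are regular. So \ref{domes} follows from \ref{meet} and the next result.

\begin{theorem}\label{regular}
Let $H$ be a regular hole in a connected claw-free graph $G$. If $G$ has a simplicial clique, then one of $K_1,\ldots,K_k$ is a simplicial clique.
\end{theorem}

\begin{proof}
Suppose that none of them is.

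\step{1}{We may assume that no vertex is remote.}

The graph obtained by deleting the remote vertices is connected, and has a simplicial clique by \ref{hereditary}. We must check that no $K_i$ becomes simplicial. If one does, then some $v\in K_i$ has non-adjacent neighbours $u,w\notin K_i$ with $u$ remote. Then $v\in X_i$, and $w,h_i,h_{i+1}$ lie in the clique $N(v)\setminus N[u]$. As $w\notin K_i$, it is adjacent to $h_{i-1}$ and $h_{i+2}$. So $k\ge5$, and $\{w,v,h_{i-1},h_{i+2}\}$ is a claw. This proves (1).

\medskip
Let $K$ be a simplicial clique. By \ref{meet} and (1), it consists of hats.

\step{2}{If $x\in K\cap X_i$, then $N(x)\setminus K=K_i\setminus K$, and this set is a simplicial clique of $G\setminus K$.}

The set $N(x)\setminus K$ is a clique. It is simplicial in $G\setminus K$, since the other vertices of $G\setminus K$ avoid $N[x]$. It contains $h_i$ and $h_{i+1}$, so (2) follows from \ref{meet} applied to $G\setminus K$.

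\medskip
Choose $i$ and $x\in K\cap X_i$. By (2), $K_i$ is a clique, and so some $v\in K_i$ has non-adjacent neighbours $u,w\notin K_i$. At most one of $u,w$ is in $K$. Hence (2) implies that $v\notin K$, and then that exactly one of $u,w$ is in $K$. Say $u\in K\cap X_j$, where $j\ne i$. By (2) applied to $u$, we have $v\in K_j$ and $w\notin K_j$.

Since $v\in K_i\cap K_j$, it follows from \ref{nbrs} and the definition of these sets that $N[v]\cap V(H)=\{h_i,h_{i+1},h_j,h_{j+1}\}$. In particular $w\notin V(H)$. Both $K_i\setminus K$ and $K_j\setminus K$ are simplicial in $G\setminus K$, and therefore $w$ is adjacent to each vertex that is an end of exactly one of the edges $h_ih_{i+1}$, $h_jh_{j+1}$.

Suppose that these edges are disjoint. Then $k\ge5$, as $v$ is not a centre. Since $w\notin K_i\cup K_j$, it is also adjacent to $h_{i-1},h_{i+2},h_{j-1},h_{j+2}$, and so it has at least five neighbours in $H$. By \ref{nbrs}, $k=5$ and $w$ is a centre. But then $H$ is awkward, a contradiction.

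So we may assume that $\{i,j\}=\{1,2\}$, and $v\in T_2$. Now $w$ is adjacent to $h_0$. This holds because $w\notin K_1$ if $w$ is adjacent to $h_2$, and because $\{h_1,h_0,h_2,w\}$ is not a claw otherwise. Similarly $w$ is adjacent to $h_4$. Let $H'$ be obtained from $H$ by replacing $h_2$ by $v$. By \ref{nbrs}, $w$ is a centre of $H'$, and so $k=5$. Since $x$ and $u$ are hats of $H'$ on the two edges at $v$, the hole $H'$ is awkward, a contradiction. This proves \ref{regular}.
\end{proof}

A \emph{witness against} a non-empty set $K$ consists of either two non-adjacent vertices of $K$, or a vertex of $K$ and two non-adjacent neighbours of it outside $K$. Thus $K$ is a simplicial clique exactly when there is no witness against it.

\begin{theorem}\label{witness}
Let $H$ be a regular hole in a critical graph $G$, and for each $i$ let $Q_i$ be a witness against $K_i$. Then $V(G)=V(H)\cup Q_1\cup\cdots\cup Q_k$.
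\end{theorem}

\begin{proof}
The subgraph induced on this union is connected, and by \ref{regular} it has no simplicial clique.
\end{proof}

\section{Circular interval graphs}

We next explain how squares of cycles arise. A \emph{reach function} of period $n$ is a non-decreasing map $r:\Z\to\Z$ such that
\[r(x)\ge x,\qquad r(x+n)=r(x)+n,\qquad r(r(r(x)))<x+n\qquad(x\in\Z).\]
Its graph has vertex set $\Z/n\Z$, and has an edge $xy$ whenever $x<y\le r(x)$. We then call $y$ a \emph{forward} neighbour of $x$, and $x$ a \emph{backward} neighbour of $y$. These are the long circular interval graphs of \cite{claws3}.

The forward neighbours of a vertex form a clique, as do its backward neighbours. Suppose that $r(r(x))\le r(x+1)$, and let $I$ be the clique $\{x+1,\ldots,r(x+1)\}$. A vertex $y\in I$ with a backward neighbour outside $I$ satisfies $y\le r(x)$, and so has no forward neighbour outside $I$. Hence $I$ is simplicial. Thus, if there is no simplicial clique, then
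\[r(r(x))>r(x+1)\quad\text{for all }x.\tag{$*$}\]

\begin{theorem}\label{circular}
If a reach function satisfies $(*)$, then its graph contains $C_m^2$ for some $m\ge7$.
\end{theorem}

\begin{proof}
Take a counterexample $r$ with $n$ minimum. By $(*)$, $r(x)\ge x+2$ for all $x$, and so $n\ge7$. Let $l(y)$ be the least $x$ with $r(x)\ge y$. Then $l$ is non-decreasing, and $l(y)\le x$ if and only if $y\le r(x)$. Taking $x=l(y-1)-1$ in $(*)$ shows that $l(l(y))<l(y-1)$ for all $y$.

\step{1}{Every integer $v$ satisfies one of the following:\\
{\rm(a)} $r(v-1)<r(v)$ and $r(v-1)\le r(l(v+1))$;\\
{\rm(b)} $r(r(v-1))\le r(v+1)$;\\
{\rm(c)} $l(l(v+1))\ge l(v-1)$.}

Let $S=\Z\setminus(v+n\Z)$, and for $x\in S$ let $r'(x)$ be the largest member of $S$ that is at most $r(x)$. After renumbering $S$, this is a reach function for the graph with $v$ deleted, and so it violates $(*)$. Thus there are consecutive members $p<a$ of $S$ with $r'(r'(p))\le b$, where $b=r'(a)$. Let $q$ be the successor of $b$ in $S$. Then no $c\in S$ satisfies $l(q)\le c\le r(p)$. Also $q\le r(r(r(p)))<p+n$, so at most one integer between $p$ and $q$ is missing from $S$. Up to translation by multiples of $n$, there are three cases.

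If $p=a-1$ and $q=b+1$, then $l(q)\le r(p)$ by $(*)$, and so we may assume that $l(q)=r(p)=v$. Hence $r(v-1)\le b<r(v)$ and $l(v+1)\ge a$, and (a) holds. If $p=v-1$, $a=v+1$ and $q=b+1$, then $r(p)\in S$. So $r(p)<l(q)$, and $r(r(p))\le b\le r(a)$, which is (b). If $b=v-1$, $q=v+1$ and $p=a-1$, then $l(q)\in S$. So $l(q)>r(p)$, and $l(l(q))\ge a\ge l(b)$, which is (c). This proves (1).

\step{2}{$r$ is strictly increasing.}

Suppose that $r(v-1)=r(v)$. Then $v$ does not satisfy (a), nor (b), by $(*)$. So $l(l(v+1))\ge l(v-1)>l(l(v))$. Consequently $l(v)<l(v+1)$, that is, $r(l(v))\le v$. By $(*)$ we have $r(r(v-2))>r(v)$, so $r(v-2)\ge v+1$ and $l(v+1)\le v-2$. We now have
\[r(v-2)>r(l(v)),\qquad r(r(v-2))>r(v),\qquad l(v-2)\ge l(l(v+1))>l(l(v)).\]
These say that $v-1$ satisfies none of (a), (b), (c), contrary to (1). This proves (2).

\medskip
By (2) and periodicity, $r(x)=x+d$ for some constant $d\ge2$. Each of (a), (b), (c) implies that $d\le2$. So the graph is $C_n^2$, a contradiction. This proves \ref{circular}.
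\end{proof}

\section{The proof of the main theorem}\label{proof}

We prove \ref{main} by considering the shortest hole of length at least five, if there is one. First we need a lemma on clique cutsets (compare the analysis in \cite{claws3}).

\begin{theorem}\label{cutset}
If $G$ is connected and claw-free, and deleting some clique disconnects it, then $G$ has a simplicial clique.
\end{theorem}

\begin{proof}
Partition $V(G)$ into $A,S,B$, where $S$ is a clique and $A,B$ are non-empty and anticomplete to each other. Do so with $|B|$ maximum, and then with $|S|$ minimum. Each $s\in S$ has neighbours in both $A$ and $B$, as otherwise it could be moved to $B$ or to $A$. So $A_s=N(s)\cap A$ and $B_s=N(s)\cap B$ are non-empty cliques. Moreover, for $s,t\in S$, either $A_s\subseteq A_t$ or $B_s\subseteq B_t$, since $N(s)\setminus N[t]$ is a clique.

Let $A'=\bigcup_{s\in S}A_s$, and suppose first that $A'$ is a clique. Then $A'=A$, since otherwise $(A\setminus A',A',B\cup S)$ is a better partition. So $A$ is a simplicial clique.

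We may therefore choose non-adjacent $a\in A_s$ and $a'\in A_{s'}$. Then $B_s=B_{s'}$; call this set $C$. Each $t\in S$ is non-adjacent to one of $a,a'$, and so $C\subseteq B_t$. Let $S_1=\{t\in S:B_t\ne C\}$, $S_0=S\setminus S_1$ and $D=\bigcup_{t\in S_1}A_t$. Then $D\subseteq A_t$ for every $t\in S_0$. Hence $S_0\cup D$ is a clique and $a\notin D$, and the partition $(A\setminus D,S_0\cup D,B\cup S_1)$ shows that $S_1=\emptyset$. Now $S\cup C$ is a simplicial clique: the outside neighbours of $t\in S$ form the clique $A_t$, and those of $c\in C$ lie in $N(c)\setminus N[s]$. This proves \ref{cutset}.
\end{proof}

We use the following theorem, which combines results of Chv\'atal and Sbihi \cite{CS} and of Maffray and Reed \cite{MR}.

\begin{theorem}\label{berge}
Let $G$ be a connected claw-free graph with no odd hole, no odd antihole and no clique cutset. Then one of the following holds.
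\begin{enumerate}
\item $G$ is peculiar: it arises from the small peculiar graph by substituting non-empty cliques $A_i,B_i,C_i$ for $a_i,b_i,c_i$, and possibly adding some, but not all, of the edges between $A_i$ and $B_{i+1}$ for each $i$.
\item $G$ arises from the line graph $L$ of a bipartite multigraph $R$ as follows. Choose a matching $M$ of $L$ with no edge in a triangle, substitute a non-empty clique $C_e$ for each vertex $e$ of $L$, and for each $ef\in M$ possibly delete edges between $C_e$ and $C_f$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{noholes}
A critical graph with no hole of length at least five is an odd antihole of length at least seven or the small peculiar graph.
\end{theorem}

\begin{proof}
Otherwise it contains none of these, by \ref{examples}, and so it satisfies \ref{berge}.2, by \ref{cutset}. Call a vertex of $R$ \emph{bad} if it is incident with both $e$ and $f$ for some $ef\in M$. Bad vertices have degree two. If both ends of some edge $e$ are bad, then $e$ meets only one other edge, and $C_e$ is simplicial. So some non-isolated vertex $p$ is not bad. The union $K$ of the sets $C_e$ with $e$ incident with $p$ is a clique. If $e=pq$, then the neighbours of $C_e$ outside $K$ lie in sets $C_f$ with $f\neq e$ incident with $q$. The union of these sets is a clique, whether or not $q$ is bad. So $K$ is simplicial, a contradiction. This proves \ref{noholes}.
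\end{proof}

The next result is the principal step.

\begin{theorem}\label{ring}
Let $G$ be a critical graph with a hole of length at least five. If no vertex has four or more neighbours in a $5$-hole, then $G$ is $C_n^2$ for some $n\ge7$.
\end{theorem}

\begin{proof}
Let $k\ge5$ be minimum such that $G$ has a $k$-hole. Let $H$ be any $k$-hole, so that each claim below holds for all $k$-holes. Then $H$ is regular. No vertex has four consecutive neighbours in $H$, by hypothesis if $k=5$, and by the minimality of $k$ otherwise. In particular $K_i=N[h_i]\cap N[h_{i+1}]$. Call a vertex \emph{double} if its neighbours in $H$ induce two disjoint edges. Such a vertex lies in two holes shorter than $H$ whose lengths sum to $k+2$. So it can exist only if $k=6$ and the two edges are opposite.

\step{1}{For each $i$ there is a witness against $K_i$ of one of the following forms:\\
{\rm(A)} a vertex of $T_i$ and a non-neighbour of it in $T_{i+1}$;\\
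{\rm(B)} a vertex of $X_i$ and two non-adjacent neighbours of it, one in $T_{i-1}\cup X_{i-1}$ and one in $X_{i+1}\cup T_{i+2}$;\\
{\rm(C)} a vertex of $T_i$, a neighbour of it in $X_{i+1}$, and $h_{i-1}$; or a vertex of $T_{i+1}$, a neighbour of it in $X_{i-1}$, and $h_{i+2}$.}

Let $i=1$. If two vertices of $K_1$ are non-adjacent, then one is adjacent to $h_0$ and one to $h_3$, as $G$ is claw-free. No vertex of $K_1$ is adjacent to both, so we have (A).

Otherwise some $v\in K_1$ has non-adjacent neighbours $u,w\notin K_1$. The sets $N(h_1)\setminus N[h_2]$ and $N(h_2)\setminus N[h_1]$ are cliques, so neither $h_1$ nor $h_2$ is adjacent to both $u$ and $w$. Thus $v\notin V(H)$, and since there is no claw at $v$, each of $h_1,h_2$ is adjacent to one of $u,w$. Say $u$ is adjacent to $h_1$ and not $h_2$, and $w$ to $h_2$ and not $h_1$. Then $u\in K_0$ and $w\in K_2$.

If $v\in T_1$, then $w$ has three consecutive neighbours $v,h_2,h_3$ in the hole obtained by replacing $h_1$ by $v$, and hence no others. So $w\in X_2$ and we have (C). The case $v\in T_2$ is symmetric. So assume that $v$ is adjacent to neither $h_0$ nor $h_3$. If $u$ were double, then $\{u,v,h_0,h_3\}$ would be a claw. Thus $u\in T_0\cup X_0$, and similarly $w\in X_2\cup T_3$. If $v$ were double, then $\{v,u,h_2,h_4\}$ would be a claw. So $v\in X_1$ and we have (B). This proves (1).

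\medskip
Choose such a witness $Q_i$ for each $i$. By \ref{witness}, however they are chosen, they cover $V(G)\setminus V(H)$. In particular the sets $T_i,X_i$ partition $V(G)$.

\step{2}{$X_{i-1}$ is anticomplete to $X_{i+1}$ for each $i$.}

Suppose that $x\in X_0$ is adjacent to $y\in X_2$. If $x$ has a neighbour $u\in T_{-1}\cup X_{-1}$, then $u$ is adjacent to $y$, since both lie in $N(x)\setminus N[h_1]$. But then $u$ has four consecutive neighbours $h_{-1},h_0,x,y$ in the $k$-hole $x\dd y\dd h_3\dd\cdots\dd h_k\dd x$. So $x$ has no such neighbour, and hence $x\notin Q_{-1}\cup Q_0$. It follows that $x\in Q_1$, and symmetrically $y\in Q_1$. Then $Q_1$ has form (B) and $x,y$ are non-adjacent, a contradiction. This proves (2).

\medskip
Define \emph{layers} $L_{2i}=T_i$ and $L_{2i+1}=X_i$, with indices modulo $2k\ge10$. The union of two consecutive layers is a clique.

\step{3}{Layers at cyclic distance at least four are anticomplete to each other.}

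Let $t\in T_i$ have a neighbour $w$. If $w\in N[h_i]$, its layer is at distance at most two from $T_i$. Otherwise, replacing $h_i$ by $t$ gives $w$ one more neighbour in the hole, and so $w\in X_{i-2}\cup X_{i+1}$. An edge between $X_i$ and $X_{i+d}$ with $3\le d\le k-3$ would give a hole of length $d+2$, contrary to the choice of $k$. Together with (2), this proves (3).

\medskip
For $v\in L_j$, let
\[\lambda(v)=N(v)\cap(L_{j-3}\cup L_{j-2}),\qquad \rho(v)=N(v)\cap(L_{j+2}\cup L_{j+3}).\]
By (3), $\lambda(v)$ is anticomplete to $\rho(v)$. Since $G$ is claw-free, we deduce:

\step{4}{If $v,v'$ are in the same layer, then $\lambda(v)\subseteq\lambda(v')$ or $\rho(v)\subseteq\rho(v')$.}

\step{5}{If $v,v'$ are in the same layer, then one of $\rho(v),\rho(v')$ includes the other, and the same holds for $\lambda$.}

By symmetry it suffices to treat $\rho$. Suppose that $w\in\rho(v)\setminus\rho(v')$ and $w'\in\rho(v')\setminus\rho(v)$. First let $v,v'\in T_1$. Then $w,w'$ lie in the clique $T_2\cup X_2$. For the $k$-hole $v\dd w\dd h_3\dd\cdots\dd h_k\dd v$, the adjacent vertices $v',w'$ are hats on the edges $h_kv$ and $wh_3$, contrary to (2).

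Now let $v,v'\in X_1$. By (4), $\lambda(v)=\lambda(v')$. The witness $Q_2$ has at most one vertex in $X_1$, so we may assume that $v'\notin Q_2$. If $v'\in Q_0$, replace it there by $v$. If $v'\in Q_1$, then $\lambda(v)\neq\emptyset$, and we replace $Q_1$ by $v$, $w$ and a vertex of $\lambda(v)$. By (3) the new sets are witnesses. None of the witnesses now contains $v'$, contrary to \ref{witness}. This proves (5).

\step{6}{If $v\in L_j$ has a neighbour in $L_{j+3}$, then it is complete to $L_{j+2}$. The same holds with $L_{j-3}$ and $L_{j-2}$.}

If $v\in T_i$, this follows from (5), since $\rho(h_i)=T_{i+1}$. If $v\in X_i$ has a neighbour $t\in T_{i+2}$, then $\{v\}\cup X_{i+1}$ is a subset of the clique $N(t)\setminus N[h_{i+3}]$. By symmetry, this proves (6).

\medskip
By (4) and (5), each layer can be ordered so that $\rho$ increases and $\lambda$ decreases under inclusion. Concatenate these orders to obtain a cyclic order of $V(G)$. Call a neighbour of $v$ \emph{forward} if it is later in the same layer or lies in one of the next three layers, and \emph{backward} otherwise. By (3), (6) and the choice of the orders, the forward neighbours of $v$ form an interval immediately after $v$, and the backward neighbours form an interval immediately before $v$.

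Number the vertices periodically by the integers, and let $r(v)$ be the last forward neighbour of $v$. If $v<w<r(v)$, then $w$ is a backward neighbour of $r(v)$, and so $r$ is non-decreasing. Three applications of $r$ advance by at most $9<2k$ layers. So $r$ is a reach function with graph $G$. It satisfies $(*)$, since $G$ has no simplicial clique. Now \ref{circular} and \ref{examples} imply that $G$ is $C_n^2$ for some $n\geq 7$. This proves \ref{ring}.
\end{proof}

\begin{theorem}\label{centre}
Let $G$ be a critical graph that does not contain the six-vertex jewel. If some $5$-hole $H$ has a centre $z$, then $G$ is the bipyramid or the bowl.
\end{theorem}

\begin{proof}
Suppose not; then $G$ contains neither, by \ref{examples}. So the set $Z$ of centres of $H$ is a clique. No vertex has exactly four neighbours in a $5$-hole, and hence each vertex is remote, or in $Z$, or in some $T_i$ or $X_i$.

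\step{1}{$T_i$ is complete to $Z\cup T_{i-1}\cup T_{i+1}$, and anticomplete to $T_{i-2}\cup T_{i+2}$ and to each $X_j$ with $j\ne i-1,i$.}

Let $t\in T_i$, and let $H'$ be obtained from $H$ by replacing $h_i$ by $t$. No vertex has exactly four neighbours in $H'$, so $t$ is complete to $Z$ and anticomplete to $T_{i-2}\cup T_{i+2}$. Consequently $T_i\cup T_{i+1}\subseteq N(z)\setminus N[h_{i+3}]$ is a clique for each $i$. Suppose that $t$ is adjacent to $x\in X_j$, where $j\ne i-1,i$. Then $x$ has exactly three neighbours in $H'$. The same argument, applied to $H'$, shows that $x$ is adjacent to its centre $z$, which is impossible for a hat of $H$. This proves (1).

\step{2}{$X_{i-1}\cup X_{i+1}\ne\emptyset$ for each $i$.}

By (1), $K_i=T_i\cup X_i\cup T_{i+1}$ is a clique. Suppose that $X_{i-1}\cup X_{i+1}=\emptyset$. Then the neighbours outside $K_i$ of a vertex of $T_i$ lie in the clique $T_{i-1}\cup Z$, and similarly for $T_{i+1}$. Those of $x\in X_i$ are remote or in $X_{i-2}\cup X_{i+2}$, and so lie in the clique $N(x)\setminus N[h_i]$. Thus $K_i$ is simplicial, a contradiction. This proves (2).

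\medskip
By (2), two consecutive sets $X_i$ are non-empty, say $X_1$ and $X_2$. By (2) with $i=4$ and symmetry, we may assume that $X_3\neq\emptyset$. We claim that the set $X$ of all hats is a clique. Each $X_i\cup X_{i+1}$ is a clique. Since $G$ contains no bowl, $X_{i-1}$ is complete to $X_{i+1}$ for $i=1,2,3$. Take $x\in X_2$. Then $X_1\cup X_4\subseteq N(x)\setminus N[h_3]$ and $X_3\cup X_5\subseteq N(x)\setminus N[h_2]$ are cliques, and the claim follows.

By \ref{cutset} no vertex is remote. So by (1), the neighbours outside $X$ of a vertex of $X_i$ lie in the clique $T_i\cup T_{i+1}$. Hence $X$ is simplicial, a contradiction. This proves \ref{centre}.
\end{proof}

\begin{theorem}\label{twenty}
A critical graph $G$ with a $5$-hole has at most twenty vertices.
\end{theorem}

\begin{proof}
If $G$ has no awkward hole, then \ref{witness} gives $|V(G)|\le5+5\cdot3$.

Suppose next that $G$ contains a gear, labelled as in Section~\ref{holes}. We apply \ref{witness} to the $6$-hole $h_1\dd x\dd y\dd h_3\dd h_4\dd h_5\dd h_1$. For this hole, the sets $K_i$ belonging to the edges $h_1x$ and $yh_3$ contain $h_2$, and those belonging to $h_3h_4$ and $h_5h_1$ contain $z$. Both $h_2$ and $z$ are centres of $5$-holes of the gear, and so lie in no simplicial clique of it. Thus four of the six witnesses can be chosen inside the gear, and $|V(G)|\le8+2\cdot3$.

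Finally, suppose that $G$ contains no gear but has an awkward hole $H$. We may assume that there are $x\in X_1$, $y\in X_3$, and a centre $z$ adjacent to some $v\in K_1\cap K_3$. Since there is no gear, the set of all hats is $X=X_1\cup X_3$. The cliques $N(h_1)\setminus N[h_5]$ and $N(h_4)\setminus N[h_5]$ show that $v$ is complete to $X$. So $X\subseteq N(v)\setminus N[z]$ is a clique, and by \ref{cutset} no vertex is remote.

Let $F$ be induced on $V(H)\cup\{z,v,x,y\}$ together with a witness against $X$. Suppose that $F$ has a simplicial clique $K$. The sets
\[\{v,z,y\},\quad\{h_2,z,x\},\quad\{v,z,x\},\quad\{h_4,z,y\},\quad\{h_1,z,x\}\]
are witnesses against $K_1,\ldots,K_5$ respectively, so $K\subseteq X$ by \ref{meet}. If $K$ meets $X_1$, then it includes $X_3\cap V(F)$, because $h_1$ has no neighbour in $X_3$. The same holds with $X_1$ and $X_3$ exchanged. So $K=X\cap V(F)$, although $F$ includes a witness against $X$. Hence $F$ has no simplicial clique, and $G=F$ has at most twelve vertices. This proves \ref{twenty}.
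\end{proof}

\begin{proof}[Proof of \ref{main}]
Let $G$ be critical. If $G$ contains the six-vertex jewel, then the fourth outcome holds by \ref{twenty}, so assume that it does not. If some $5$-hole has a centre, we apply \ref{centre}. Otherwise no vertex has four or more neighbours in a $5$-hole, and we apply \ref{ring} or \ref{noholes}, according as $G$ does or does not have a hole of length at least five. This proves \ref{main}.
\end{proof}

To see that the fourth outcome is needed, take a $5$-hole $H$ and a disjoint clique $\{s_1,\ldots,s_5\}$, and join $s_i$ to every vertex of $H$ except $h_i$. There are no hats or remote vertices, and $\{s_5,s_4,h_4\}$ is a witness against $K_1$. By symmetry and \ref{meet} there is no simplicial clique. The complement is a $5$-cycle with a leaf attached at each vertex, so the graph is claw-free and contains none of the graphs in the first three outcomes.

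\section{Stable sets of size four}

It remains to prove \ref{classes}.1. We recall two notions from \cite{claws5}, phrased for graphs.

A graph $G$ is a \emph{fuzzy long circular interval graph} (a thickening of a long circular interval trigraph, in \cite{claws5}) if there are a map $\phi$ from $V(G)$ to a circle, and finitely many closed arcs of the circle, with the following properties. No two arcs share an end, and no three or fewer cover the circle. Vertices with the same image are adjacent. Two vertices with different images are non-adjacent if no arc contains both images, and adjacent if some arc contains both and has at least one of them in its interior.

A \emph{non-trivial strip-structure} of $G$ provides a partition of $V(G)$ into at least two non-empty parts, and a family of cliques, which we call \emph{hubs}, such that:
\begin{itemize}
\item every edge between different parts lies within a hub, and no vertex is in three hubs;
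\item if $v$ is in a hub $C$, then the neighbours of $v$ in its own part and outside $C$ form a clique;
\item if $v$ is in two hubs, then each neighbour of $v$ in its own part is in one of these two hubs.
\end{itemize}

The following is Theorem 7.2 of \cite{claws5}, restricted to the case we need. The other possibilities in that theorem (unions of three cliques, and thickenings of icosahedral or antiprismatic trigraphs) have no stable set of size four.

\begin{theorem}\label{structure}
A connected claw-free graph with a stable set of size four is a fuzzy long circular interval graph or has a non-trivial strip-structure.
\end{theorem}

\begin{proof}[Proof of \ref{classes}.1]
One direction follows from \ref{hereditary} and \ref{examples}. For the other, let $G$ be as in \ref{structure}, with no simplicial clique.

Suppose that $G$ has a non-trivial strip-structure. As $G$ is connected, some hub $C$ is non-empty. Let $v\in C$. If $v$ is in a second hub, then that hub includes $N(v)\setminus C$. If not, then $N(v)\setminus C$ lies in the part of $v$ and is a clique. So $C$ is simplicial, a contradiction.

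Thus $G$ is a fuzzy long circular interval graph. Call the non-empty fibres of $\phi$ \emph{bags}. A neighbour $u$ of $v$ in another bag is \emph{forward} if some arc includes the clockwise stretch from $\phi(v)$ to $\phi(u)$, and \emph{backward} otherwise. The forward neighbours of $v$ form a clique: any two lie in a common arc, and either they are in the same bag or the nearer one is in the interior of that arc. The same holds for backward neighbours. Consequently:

\step{1}{If a non-empty clique $K$ is a union of bags, then some vertex of $K$ has both a forward and a backward neighbour outside $K$.}

Call two bags \emph{mixed} if they are neither complete nor anticomplete to each other. Mixed bags lie at the two ends of an arc, so each bag is in at most one mixed pair. We simplify these pairs by a standard kind of reduction (compare \cite{KR}). Replace each bag that is in no mixed pair by a single point. If an arc runs clockwise from $A$ to $B$, where $A,B$ are mixed, replace these bags by points $a,a',b,b'$ in clockwise order. Here $a,b'$ are the ends of the arc, $a'$ is very close to $a$, and $b$ is very close to $b'$. Replace this arc by the arcs $ab$ and $a'b'$. Finally, if the ends of an arc carry anticomplete bags, replace the arc by two copies, slightly shortened at opposite ends.

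Let $G'$ be the graph on these points in which two are adjacent when a new arc contains both. No three new arcs cover the circle. So, numbering the points clockwise, $G'$ is the graph of a reach function $r$, where $r(x)$ is the last point that can be reached clockwise from $x$ within one arc (and $r(x)=x$ if there is none).

\step{2}{$r$ satisfies $(*)$.}

Let $a,a',b,b'$ come from a mixed pair. Each new arc other than $ab$ and $a'b'$ contains both or neither of $a,a'$, contains both or neither of $b,b'$, and does not contain all four. Hence $r(a)=b$, $r(a')=b'$ and $r(b)=r(b')$. Moreover, $r$ never takes the value $a$, and takes the value $b$ only at $a$. Also $r(x)>x$ for every $x$, since otherwise the bag of $x$ violates (1).

Suppose that $r(r(x))\le q$, where $q=r(x+1)$. We claim that $x,q\notin\{a,b\}$ for every mixed pair. Indeed, $r(r(a))=r(b')>b'=r(a')$ and $r(r(b))>r(b)=r(b')$, so $x\neq a,b$. We have seen that $q\ne a$. If $q=b$, then $x+1=a$, so $r(x)\ge a'$ and $r(r(x))\ge b'$, a contradiction. This proves the claim.

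Therefore the clique $I=\{x+1,\ldots,q\}$ of $G'$ corresponds to a union $K$ of bags. It does not include both bags of a mixed pair, since $a,b'$ are non-adjacent, and so $K$ is a clique of $G$. By (1), some vertex of $K$ has forward and backward neighbours outside $K$. Then a point representing its bag has forward and backward neighbours outside $I$ (for a mixed bag, take $a'$ or $b$). As we saw before \ref{circular}, this is impossible. This proves (2).

\medskip
By \ref{circular}, $G'$ has an induced subgraph $F$ isomorphic to $C_n^2$ for some $n\ge7$. In $F$ no closed neighbourhood includes another, whereas $N[a]\subseteq N[a']$ and $N[b']\subseteq N[b]$ in $G'$. So $F$ uses at most one point from each bag. The mixed pairs are disjoint, and between the two bags of each there are both an edge and a non-edge. We can therefore choose one vertex of $G$ from each bag used by $F$ so as to induce a copy of $F$. This proves \ref{classes}.1.
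\end{proof}

\section{The algorithm}

Since one hole supplies all the candidates for a simplicial clique, there is little to check.

\begin{theorem}\label{alg}
The following task can be carried out in time $O(|V(G)|^3)$.\\
{\bf Input:} A non-null claw-free graph $G$ containing no jewel and no seven-antihole.\\
{\bf Output:} A simplicial clique of $G$.
\end{theorem}

\begin{proof}
Write $n=|V(G)|$. In time $O(n^3)$ we test whether some single vertex forms a simplicial clique. If none does, then $G$ has a hole $H$ by Dirac's theorem \cite{Dirac}, and one can be found in time $O(n^2)$ \cite{TY}. Compute $K_1,\ldots,K_k$. By \ref{jewelfree} and \ref{meet}, one of them is a simplicial clique. Testing $K_i$ takes time $O(|K_i|n^2)$, and by \ref{nbrs} each vertex lies in at most two of these sets. So the total time is $O(n^3)$. This proves \ref{alg}.
\end{proof}

\end{document}
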